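\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,epigraph,hyperref}
\swapnumbers
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{subsection}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\P{\mathbb P}
\def\Rp#1{\mathbb{RP}^{#1}}
\def\Im{\operatorname{Im}}
\def\Re{\operatorname{Re}}
\def\supp{\operatorname{supp}}
\def\vol{\operatorname{vol}}
\let\e=\varepsilon
\let\ge\geqslant
\let\le\leqslant

\title[Non-maximal configurations]{On non-maximality and non-sharpness in the count of real rational plane curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
It is not known whether, for every $d$, one can choose $3d-1$ real points in the plane so that all rational curves of degree $d$ through them are real, or so that Welschinger's lower bound is attained. We show that, for large $d$, both properties fail by a factorial margin, unless at least one seventh of the points accumulate on a set of Hausdorff dimension at most one. Configurations that do accumulate in this way are only partly covered, so the two questions remain open in general. The proof smooths trees of lines with estimates independent of their size.
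\end{abstract}

\maketitle

\setlength\epigraphwidth{.68\textwidth}
\epigraph{The question of how many solutions of real equations can be real is still very much open, particularly for enumerative problems.}{W.~Fulton 1984, Introduction to Intersection Theory in Algebraic Geometry.}

\section{Introduction}

\subsection{Two questions}
Through a generic configuration $P\subset\Rp2$ of $3d-1$ points there pass $N_d$ complex rational curves of degree $d$, where $N_d$ is the Kontsevich number \cite{KM}. We write
$$N_d=N^{\rm im}(P)+N^+(P)+N^-(P),$$
where $N^{\rm im}$ counts the non-real curves, while $N^+$ and $N^-$ count the real ones with an even and an odd number of solitary nodes. By Welschinger's theorem \cite{We}, the difference $W_d=N^+(P)-N^-(P)$ does not depend on $P$. So the number of real curves lies between $W_d$ and $N_d$.

We call $P$ \emph{maximal} if $N^{\rm im}(P)=0$, and \emph{sharp} if $N^-(P)=0$. The existence of maximal configurations is an instance of Fulton's question \cite[\S7.2]{Fu}, see \cite[Remark 3.7]{So} and \cite{BP}. The existence of sharp ones is \cite[Probl\`eme 6]{Br}.

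We do not settle these questions for all configurations. Our goal is to answer both in the negative for all configurations of large degree, except those that concentrate, in part, along a one-dimensional set.

\subsection{Limit distributions}
Let $P_d$ be generic configurations of $3d-1$ points, with $d$ running over an infinite set. We say that $\mu$ is their \emph{limit distribution} if the uniform probability measures on $P_d$ converge weakly to $\mu$. Every sequence has a subsequence with a limit distribution. Put
\begin{align*}
\alpha(\mu)&=\max\{\mu(A)\,|\,A\text{ is a countable union of real algebraic curves}\},\\
\beta(\mu)&=1-\max\{\mu(S)\,|\,S\text{ is a Borel set of Hausdorff dimension}\le1\}.
\end{align*}
The maxima exist, because both classes of sets are closed under countable unions. Clearly, $\alpha+\beta\le1$. An absolutely continuous measure has $\alpha=0$ and $\beta=1$.

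\subsection{Main results}

\begin{theorem}\label{main}
Assume that generic configurations $P_d$ have a limit distribution $\mu$ with $\beta(\mu)>6\alpha(\mu)$. Then there is $c>0$ such that, for all sufficiently large $d$,
$$N^{\rm im}(P_d)\ge c^dN_d,\qquad N^+(P_d)\ge c^dN_d,\qquad N^-(P_d)\ge c^dN_d.$$
In particular, $P_d$ is neither maximal nor sharp.
\end{theorem}

Recall that $\log N_d=\log(3d-1)!+O(d)$, see \cite{DI}. Thus each of the three numbers has logarithm $3d\log d+O(d)$. No rate of convergence to $\mu$ and no separation of the points is assumed.

\begin{cor}\label{seventh}
A limit distribution of maximal, or of sharp, configurations gives mass at least $\frac17$ to a set of Hausdorff dimension $\le1$. If it vanishes on all algebraic curves, it is carried by such a set.
\end{cor}

\begin{cor}\label{volume}
Let $X_d\subset(\Rp2)^{3d-1}$ be the set of maximal or sharp configurations. For the normalized round measure, $\vol(X_d)^{1/d}\to0$ as $d\to\infty$.
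\end{cor}

\subsection{The relation to earlier work}
For $d=3$, both maximal and sharp configurations exist \cite{DK}. For $d=4$, a sharp one was found by Rey, see \cite{Br,BP}. Brugall\'e and Puignau \cite{BP} proved maximality of all incidence problems for conics in $\P^n$. Itenberg, Kharlamov and Shustin proved that $W_d>0$ \cite{IKS1} and that $\log W_d\sim\log N_d$ \cite{IKS2}. So the abundance of curves counted by $N^+$ is not new, and Theorem \ref{main} is really about $N^{\rm im}$ and $N^-$.

Smoothing trees of rational curves goes back to Koll\'ar, Miyaoka and Mori \cite{KMM}. An unbounded number of spheres is glued in the approximation theorems of Donaldson \cite{Do} and Gournay \cite{Go}, and, in the real setting, of Wu \cite{Wu}. There the degree may grow as needed. Here it is dictated by the number of points, and no free parameter is left. To catch the last points, we borrow the absorbing method of R\"odl, Ruci\'nski and Szemer\'edi \cite{RRS}.

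\subsection{Plan of the paper}
In Section \ref{trees}, we prove a smoothing theorem for trees of arbitrary size. In Section \ref{chains}, we describe trees to which it applies. In Section \ref{measures}, we find their building blocks in the support of $\mu$. Section \ref{proofs} contains the proofs of the main results, and Section \ref{concluding} discusses what is left open.

\subsection{Conventions}
We put $n=3d-1$, fix a real affine chart $\C^2\subset\P^2$, and measure distances in $\P^2$ by the Fubini--Study metric. Translations of $\C^2$ are viewed as automorphisms of $\P^2$, and constant vectors as vector fields on $\P^2$. Finite products of normed spaces carry the maximum norm.

A configuration $P$ of $3d-1$ points is \emph{generic} if
\begin{itemize}
\item exactly $N_d$ rational curves of degree $d$ pass through $P$, and they are nodal and nonsingular at $P$;
\item for $e<d$, no irreducible rational curve of degree $e$ contains $3e$ points of $P$.
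\end{itemize}
This holds on a non-empty Zariski open set.

\section{Uniform smoothing of trees}\label{trees}

\subsection{Marked trees}
A \emph{marked tree} of degree $d$ is a finite tree with valencies $\le4$, together with the following data at each vertex $j$:
\begin{itemize}
\item a \emph{component}, that is, an immersion $f_j\colon\P^1\to\P^2$ defined over $\R$ and birational onto a nodal curve of degree $e_j$;
\item distinct \emph{joints} $a_{jk}\in\C\subset\P^1$, one for each neighbor $k$ of $j$;
\item at least two distinct \emph{marked points} $\tau_i\in\Rp1$, different from the joints.
\end{itemize}
For each edge, we require that $f_j(a_{jk})=f_k(a_{kj})\in\C^2$ and that the vectors $v_{jk}=f_j'(a_{jk})$ and $v_{kj}$ be linearly independent. We also require that $\sum e_j=d$ and that there be $n=3d-1$ marked points in total. Their images $p_i^0\in\Rp2$, which need not be distinct, are called marked points as well. The tree is \emph{real} if all its joints are real.

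A family of marked trees is \emph{bounded} if the local data $(f_j,a_{jk},v_{kj},\tau_i)$, over all vertices of all its members, stay in a compact subset of the space of data satisfying these conditions. Then the degrees $e_j$ are bounded, but the number of vertices need not be.

Let $\nu_j\cong\mathcal O(3e_j-2)$ be the normal bundle of $f_j$. Given sections $\sigma_j\in H^0(\nu_j)$ and numbers $\dot\e_{jk}=\dot\e_{kj}$, one for each edge, consider the meromorphic sections
\begin{equation}\label{linear}
\sigma_j+\sum_{k\sim j}\frac{\dot\e_{jk}\,[v_{kj}]}{t-a_{jk}}
\end{equation}
of $\nu_j$, where brackets denote the normal part. Evaluation at the marked points defines a linear map $D$ between spaces of dimension $n$. We call the tree \emph{$B$-regular} if $D$ is invertible and $\|D^{-1}\|\le B$.

\begin{theorem}\label{smoothing}
For any bounded family of $B$-regular marked trees, there exist $\eta,C>0$ with the following property. Take a tree of degree $d$ from the family and a generic configuration $P$ of $n$ real points. To each numbering $P=\{p_1,\dots,p_n\}$ with $\operatorname{dist}(p_i,p_i^0)<\eta$ one can assign a rational curve of degree $d$ through $P$, so that:
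\begin{enumerate}
\item each curve is assigned to at most $C^n$ numberings;
\item if a component with at least three marked points has a joint with $|\Im a_{jk}|\ge1/B$, then the curve is not real;
\item if the tree is real, then the curve is real and has as many solitary nodes as all the components together.
\end{enumerate}
\end{theorem}

The proof occupies the rest of this section. All constants in it depend only on the family and on $B$.

\subsection{Plumbing}
Write $f_j$ as a triple of real binary forms. Let $Y_j$ be the complexified orthogonal complement to the tangent space of its $GL_2$-orbit, so that $Y_j\cong H^0(\nu_j)$. Our parameter $x$ consists of
\begin{itemize}
\item the maps $\varphi_j=f_j+y_j$, with $y_j\in Y_j$;
\item the positions of the joints $a_{jk}$ and of the marked points $\tau_i$;
\item a number $\e_{jk}=\e_{kj}$ for each edge.
\end{itemize}
All of these are now complex variables, and each $\tau_i$ is read in a real unitary chart centered at its initial position. The given tree is a point $x^0$, at which $y_j=0$ and $\e_{jk}=0$.

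Choose $r>0$ so that, on each component, the closed discs of radius $4r$ about the initial joints are disjoint, contain no marked points, and are mapped into $\C^2$. Then choose $\Lambda$ and $\delta\le\min(r,r^2/6)$ so that the following holds for $\|x-x^0\|<\delta$. Each $\varphi_j$ has degree $e_j$, and $|\varphi_j'|\le\Lambda$ on the discs $|t-a_{jk}|\le r$, which contain no marked points.

For each oriented edge, define $\C^2$-valued functions on the disc $|s|\le r$ by
\begin{equation}\label{branch}
\begin{aligned}
G_{jk}(s)&=\varphi_j(a_{jk}+s)+\sum_{l\sim j,\ l\ne k}S_{lj}\Big(\frac{\e_{jl}}{a_{jk}+s-a_{jl}}\Big),\\
S_{jk}(s)&=G_{jk}(s)-G_{jk}(0).
\end{aligned}
\end{equation}
This is an induction on the size of the part of the tree that contains $j$ after the edge $jk$ is removed. The denominators have modulus $\ge r$, so the arguments of $S_{lj}$ lie in the disc. The functions obtained are holomorphic in $(s,x)$. The sum has at most three terms, and $\Lambda+3\cdot2\Lambda\delta/r^2\le2\Lambda$. Hence the same induction gives
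\begin{equation}\label{lip}
|S'_{jk}|\le2\Lambda,\qquad |S_{jk}'(s)-\varphi_j'(a_{jk}+s)|\le6\Lambda r^{-2}\|x-x^0\|.
\end{equation}

Let $U_j$ be the complement in $\P^1$ of the discs $|t-a_{jl}|\le|\e_{jl}|/r$ with $\e_{jl}\ne0$. Put
$$u_j(t)=\varphi_j(t)+\sum_{l\sim j}S_{lj}\Big(\frac{\e_{jl}}{t-a_{jl}}\Big).$$
The sum is bounded on $U_j$ and acts by translation. So $u_j\colon U_j\to\P^2$ is holomorphic, and it pulls back the line at infinity to the same divisor as $\varphi_j$.

If $\e_{jk}\ne0$, glue $U_j$ to $U_k$ along the annulus
$$ss'=\e_{jk},\qquad|s|,|s'|<r,\qquad\text{where } s=t_j-a_{jk},\quad s'=t_k-a_{kj},$$
and $t_j,t_k$ are the coordinates on the two components. On this annulus,
\begin{equation}\label{neck}
u_j=G_{jk}(0)+S_{jk}(s)+S_{kj}(s'),
\end{equation}
and $u_k$ is given by the same expression with $G_{kj}(0)$ in place of $G_{jk}(0)$. Thus we have to solve the system
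\begin{equation}\label{system}
G_{jk}(0)-G_{kj}(0)=0,\qquad u_j(\tau_i)=p_i,
\end{equation}
with one vector equation for each edge and each marked point.

\subsection{Solving the system}
Read $u_j(\tau_i)$ in a real unitary chart centered at $p_i^0$. After decreasing $\delta$, the left-hand sides of (\ref{system}) form a holomorphic map $F$ on the ball $\|x-x^0\|<\delta$, with $F(x^0)=0$. By (\ref{lip}), it is bounded by a constant. By the Cauchy inequalities, so is its second derivative on the ball of half the radius.

At $x^0$, the first variation of $u_j$ has normal part (\ref{linear}). Therefore the equation $DF(x^0)\dot x=w$ is solved in three steps.
\begin{itemize}
\item The normal parts of the equations at the marked points determine all $\dot y_j$ and $\dot\e_{jk}$, by means of $D^{-1}$.
\item The tangential parts determine $\dot\tau_i$.
\item Each edge equation then prescribes $v_{jk}\dot a_{jk}-v_{kj}\dot a_{kj}$, and so determines $\dot a_{jk}$ and $\dot a_{kj}$.
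\end{itemize}
Each equation in the last two steps has a bounded number of terms. Hence $\|DF(x^0)^{-1}\|$ is bounded by a constant. By the contraction principle, for each sufficiently small $\delta_1>0$ there is $\eta>0$ such that (\ref{system}) has a unique solution with $\|x-x^0\|\le\delta_1$. Below, we decrease $\delta_1$ finitely many times.

The solution gives one map $\P^1\to\P^2$ for each part into which the edges with $\e_{jk}=0$ cut the tree. These maps have positive degrees with sum $d$, and their images cover $P$. By genericity, two or more such images contain at most $3d-2$ points of $P$. So all $\e_{jk}$ are non-zero, and we get a single map $u$ of degree $d$. Again by genericity, $u$ is not a multiple cover. Its image is the curve that we assign to the numbering.

The gluing maps are fractional linear, so each $t_j$ is a global coordinate on the source of $u$. In the coordinate $s=t_j-a_{jk}$, we have
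\begin{equation}\label{sides}
|s|\ge r\ \text{ on the side of }j,\qquad |s|\le|\e_{jk}|/r\le r/6\ \text{ on the side of }k,
\end{equation}
for all marked points. This follows by induction on the distance to the edge.

\subsection{Proof of Theorem \ref{smoothing}}
(1) The points of $P$ lift uniquely to the normalization of the curve. Call a partition $P=P'\sqcup P''$ with $|P'|,|P''|\ge2$ \emph{long} if
$$\Big|\frac{(a-b)(c-e)}{(a-c)(b-e)}\Big|<1\qquad\text{for all }a,b\in P',\ c,e\in P''.$$
This notion depends only on the curve. By (\ref{sides}), the partition defined by an edge is long, since its cross-ratios are at most $\frac2r\cdot\frac r3\cdot(\frac65)^2<1$.

Exchanging $b$ and $c$ inverts the cross-ratio. So, for two long partitions, one of the four intersections of their parts is empty. Such a system of partitions is the system of interior edges of a tree with $n$ leaves and no bivalent vertices, and it has at most $n-3$ members.

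Now attach the marked points to our tree as leaves. The resulting tree has no bivalent vertices. So the partitions defined by its edges determine the numbering, up to an automorphism of this tree. For a given curve, there are at most $2^n$ possible sets of partitions. The number of automorphisms is at most exponential in $n$, because the valencies are bounded.

(2) Take three marked points on the $j$-th component and one on the $k$-th. By (\ref{sides}), their cross-ratio is close to that of three real points and the non-real joint. For small $\delta_1$ it is not real, which is impossible for a real curve.

(3) The map $F$ commutes with conjugation, so the solution is real by uniqueness. The solitary nodes correspond to the pairs of non-real points $t,\bar t$ with $u(t)\in\Rp2$.

Consider first a neck $|s|,|s'|\le r_1$, with $r_1$ small. By (\ref{neck}),
$$\Im u=w\,\Im s+w'\,\Im s',\qquad w=\int_0^1\Re S'_{jk}(\Re s+i\theta\Im s)\,d\theta,$$
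with a similar formula for $w'$. By (\ref{lip}), for small $r_1$ and $\delta_1$ the vectors $w,w'$ are close to $v_{jk},v_{kj}$, and hence independent. So no non-real point of the neck has a real image.

Outside the necks, $u_j$ is $C^2$-close to $f_j$, once $\delta_1$ is small compared with $r_1$. Both maps are real immersions. So there is a fixed neighborhood of $\Rp1$ in which neither of them sends a non-real point to $\Rp2$, and we may assume that it contains the necks. Outside this neighborhood, $f_j$ meets $\Rp2$ only at its solitary nodes, and does so transversally. Therefore $u_j$ has the same number of such intersections.
\qed

\section{Chains of blocks}\label{chains}

\subsection{Frames and blocks}
We parametrize affine lines as $c+vt$, with $c,v$ real, $|v|=1$ and $c\perp v$. A component of degree $e$ is called \emph{rigid} if it carries exactly $3e-1$ marked points.

Consider five lines $L_1,L_2,L_3,H,H'$ in $\R^2$, no two parallel and no three concurrent. Mark $3,3,3,6,3$ points on them, respectively, so that the $18$ points are distinct and each lies on only one of the lines. Let $\Pi_i(x)$ be the product of the Euclidean distances from $x\in L_i$ to the three marked points of $L_i$. Put
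\begin{equation}\label{rho}
\rho=\prod_{i\in\mathbb Z/3}\frac{\Pi_i(L_i\cap L_{i-1})}{\Pi_i(L_i\cap L_{i+1})}.
\end{equation}
We call this figure a \emph{frame} if $\rho<1$. Note that exchanging $L_2$ and $L_3$ inverts $\rho$.

From a frame we build \emph{blocks} of two kinds. In both, $L_1$ is joined to $L_2$, and $L_2$ to $L_3$.
\begin{itemize}
\item In a \emph{plain block}, $H'$ is joined to $L_2$, and two copies of $H$ are joined to $L_1$ and $L_3$. These copies carry the first three and the last three marked points of $H$.
\item In a \emph{block loaded in degree $e$}, a single copy of $H$, with six marked points, is joined to $L_1$. Three rigid components $M_1,M_2,M_3$ of degree $e$ are joined to $H$ at real points. Each $M_i$ has an even number of solitary nodes, and one of its marked points is the $i$-th marked point $q_i$ of $H'$. The line $H'$ is not a component.
\end{itemize}
The $9e-6$ additional marked points of a loaded block are called its \emph{load}. In each block, the number of marked points is three times the total degree.

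We say that a frame \emph{absorbs} a triple $(p_1,p_2,p_3)\in(\Rp2)^3$ if the lines $M_i=p_iq_i$ make it a block loaded in degree $1$. This is an open condition on the frame and the triple.

\subsection{Regularity of chains}
A \emph{link} is an affine line with three finite marked points. A \emph{seed} is a rigid component, called the \emph{root}, joined to a link.

A \emph{chain} is a marked tree that consists of a seed followed by a sequence of links and blocks. Each block is entered through $L_1$ and left through $L_3$. The number of marked points of a chain is automatically $3d-1$.

The links and the lines $L_i$ form a path $\ell_1,\dots,\ell_m$, the \emph{spine}. Let $a_j^-$ and $a_j^+$ be the joints of $\ell_j$ with its predecessor and successor, and let $\tau_1,\tau_2,\tau_3$ be its marked points. Put
$$\kappa_j=\prod_{i=1}^3\frac{|\tau_i-a_j^-|}{|\tau_i-a_j^+|},\qquad j<m.$$

\begin{proposition}\label{regular}
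Assume that a bounded family of chains satisfies
\begin{equation}\label{decay}
\kappa_j\kappa_{j+1}\cdots\kappa_{j+k-1}\le A\lambda^k\qquad\text{for all }j,k,
\end{equation}
with fixed $A$ and $\lambda<1$. Then all its members are $B$-regular for some $B$.
\end{proposition}

\begin{proof}
Assume that the values of the sections (\ref{linear}) at the marked points have norm $\le1$. It suffices to bound all $\sigma_j$ and $\dot\e_{jk}$ by a constant.

Put $\omega_{jk}=\dot\e_{jk}\det(v_{jk},v_{kj})=-\omega_{kj}$. Its modulus is comparable with $|\dot\e_{jk}|$. On a line $c+vt$, trivialize the normal bundle by $\det(v,\cdot)$. Then (\ref{linear}) becomes
\begin{equation}\label{online}
b_0+b_1t+\sum_{k\sim j}\frac{\omega_{jk}}{t-a_{jk}}.
\end{equation}
With $h$ joints, the numerator of this function has degree $\le h+1$. So the function is determined by $h+2$ of its values. This applies to the lines $H,H'$ of a plain block, where $h=1$, and to the line $H$ of a loaded block, where $h=4$. By compactness, we get a bound for $\omega$ on all edges of these lines.

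Let $\omega_j$ be the residue of (\ref{online}) on $\ell_j$ at $a_j^-$. Take the second divided difference at the three marked points of $\ell_j$. It annihilates $b_0+b_1t$, and sends $1/(t-a)$ to $1/\prod_i(\tau_i-a)$. Therefore
$$|\omega_m|\le C_1,\qquad|\omega_j|\le\kappa_j|\omega_{j+1}|+C_1\quad(j<m),$$
with a constant $C_1$. By (\ref{decay}), all $\omega_j$ are bounded by a constant.

Thus all $\dot\e_{jk}$ are bounded. Each component has at least $3e_j-1$ marked points and $\deg\nu_j=3e_j-2$, so the sections $\sigma_j$ are bounded too.
\end{proof}

\subsection{Small classes}\label{small}
Frames, and blocks loaded in a given degree, form locally compact spaces with a countable base. If a block is preceded and followed by copies of itself, the product of its three numbers $\kappa_j$ is exactly $\rho<1$.

By continuity, every frame, and every loaded block, has a neighborhood all of whose compact subsets $K$ have the following two properties.
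\begin{itemize}
\item Elements of $K$ can be concatenated in any order, with local data in a compact set.
\item There is $\lambda_K<1$ that bounds the product of the three numbers $\kappa_j$ for every element of $K$ whose two neighbors are in $K$.
\end{itemize}
We call a compact set with these properties a \emph{small class}. Here a frame stands for its plain block. Loading a frame does not change the spine.

\section{Blocks in the support of a measure}\label{measures}

\subsection{Slicing}
Let $\mu$ be a probability measure on $\Rp2$ with $\beta=\beta(\mu)>0$. Put $\alpha=\alpha(\mu)$ and $\gamma=1-\alpha-\beta$. The sets that realize $\alpha$ and $\beta$ give a decomposition into probability measures,
$$\mu=\alpha\mu_0+\gamma\mu_1+\beta\mu_2,$$
where $\mu_1$ vanishes on algebraic curves and $\mu_2$ vanishes on all sets of dimension $\le1$. If $\gamma=0$, we put $\mu_1=\mu_2$. Both measures are carried by $\R^2$. Put $\Sigma=\R^2\cap\supp\mu_2$.

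A direction in $\R^2$ is called \emph{good} if almost all conditional measures of $\mu_2$ on the lines of this direction have no atoms.

\begin{lemma}\label{slice}
Almost every direction is good.
\end{lemma}

\begin{proof}
We use the Marstrand--Mattila theorems \cite[Theorems 9.7 and 10.7]{Ma}. They say that, if a compactly supported measure on $\R^2$ has finite $t$-energy, $1<t<2$, then in almost every direction its projection is absolutely continuous and almost all its slices have finite $(t-1)$-energy. In particular, these slices have no atoms.

The set where $\liminf_{r\to0}\log\mu_2(B(x,r))/\log r\le1$ has dimension $\le1$, so it is $\mu_2$-null. Hence $\mu_2$ is a countable sum of compactly supported measures, each giving mass $O(r^s)$ to balls of radius $r$ for some $s>1$. Each summand has finite $t$-energy for some $t>1$. It remains to note that the conditional measures of the sum are mixtures of those of the summands.
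\end{proof}

Call a line \emph{rich} if it contains infinitely many points of $\Sigma$. Since $\mu_2$ vanishes on lines, there are uncountably many rich lines in each good direction. For the same reason, every point of $\Sigma$ is a limit of points of $\Sigma$ outside any given line.

\subsection{Three seeds}

\begin{lemma}\label{seeds}
There exist seeds of the following three kinds, with all marked points in $\Sigma$:
\begin{enumerate}
\item[(im)] the root is a smooth conic, and its joint is not real;
\item[$(+)$] the root is a smooth conic, and its joint is real;
\item[$(-)$] the root is a cubic with a solitary node, and its joint is real.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume that the horizontal direction is good, and take rich lines $y=y_i$ with $y_1<y_2<y_3<y_4$. Any rich line can serve as a link, since three marked points can be chosen on it away from the joint.

Choose two points of $\Sigma$ on $y=y_1$ and two on $y=y_3$. The conics through them are $F+\lambda G=0$, where $F=(y-y_1)(y-y_3)$ and $G$ has coefficient $1$ at $x^2$. Take a fifth point in $\Sigma$, off the line $y=y_1$ but close to a third point of $\Sigma$ on it. The conic through the five points has a small $\lambda\ne0$, and so it is smooth. Its restriction to $y=y_i$ has discriminant $-4\lambda F(y_i)+O(\lambda^2)$. The signs for $i=2$ and $i=4$ are opposite, which gives the seeds (im) and $(+)$.

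For the last seed, choose $3$, $3$ and $2$ points of $\Sigma$ on the first three lines. Let $O$ be the common point of these lines at infinity. The only cubic through the eight points and $O$ is the union of the three lines. So the cubics through the eight points form a pencil, and $O$ is not its base point.

Move the last point within $\Sigma$ slightly off its line. The pencil varies continuously. It now contains a union of three lines, $F=0$, that bound a small triangle near $O$, and a real cubic $G$ with no zeros on the closed triangle. The function $F/G$ has a non-zero extremum $c$ inside the triangle. So the cubic $F=cG$ has a real point there, near which its equation does not change sign.

The eight points do not lie on two lines, so this cubic is reduced. Hence the point of extremum is isolated in its real locus. A reducible cubic with an isolated real point has all its other real points on one line, which is not the case here. Thus the cubic is irreducible and has a solitary node. It does not pass through $O$. So a general rich horizontal line meets it transversally at three finite unmarked points, and one of these is real.
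\end{proof}

\subsection{Random blocks}
Given a measure on frames or blocks, its \emph{trace} is the sum of its push-forwards to $\Rp2$ under all the marked points.

\begin{lemma}\label{random}
Let $\zeta>0$, and let $E$ be an odd positive integer.
\begin{enumerate}
\item There is a probability measure $\xi$ on frames, with trace $18\mu_2$, such that every triple in $(\Rp2)^3$ is absorbed with probability $>1-\zeta$.
\item There is a probability measure $\xi_E$ on blocks loaded in degree $E$, with trace $18\mu_2+(9E-6)\mu_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Fix five distinct good directions. Independently in each of them, choose a line according to the projection of $\mu_2$. Then choose its marked points independently, according to the conditional measure. Each marked point has distribution $\mu_2$.

The positions of the lines, followed by those of the points on them, are coordinates in an affine space. Each coordinate has a non-atomic distribution given the preceding ones. By Fubini's theorem, every algebraic hypersurface in this space has probability $0$. So, almost surely, the figure is in general position and $\rho^2\ne1$. If $\rho>1$, exchange $L_2$ and $L_3$. We obtain a random frame.

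Suppose that none of $p_1,p_2,p_3$ is the point at infinity of $H$. The triple is absorbed provided that $p_i\notin H\cup H'$, and that the lines $p_iq_i$ meet $H$ at three distinct finite points, different from its marked points and from $H\cap L_1$. These conditions hold outside a hypersurface, and hence almost surely.

It remains to choose the direction of $H$ uniformly among more than $3/\zeta$ good directions, distinct from the other four. A given triple excludes at most three of them.

(2) Add to a $\xi$-random frame $9E-6$ independent points with distribution $\mu_1$, split into three equal groups. Since $\mu_1$ vanishes on algebraic curves, hypersurfaces still have probability $0$. So, almost surely, $q_i$ and the $i$-th group form a generic configuration of $3E-1$ points.

Also almost surely, the rational curves of degree $E$ through these three configurations meet $H$ transversally at distinct finite points, which are neither marked nor on $L_1$. Since $W_E>0$ by \cite{IKS1}, through each configuration there passes a real curve with an even number of solitary nodes. It meets $H$ at a real point, because $E$ is odd. A semialgebraic choice of these curves, of their parametrizations and of the joints defines $\xi_E$.
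\end{proof}

\section{Proof of main results}\label{proofs}

\subsection{A bounded regular family}
Let $\mu$ be as in Theorem \ref{main}. Choose an odd $E$ so large that
$$\beta'=\beta-\frac{6\gamma}{3E-2}>6\alpha.$$
Then choose $0<\zeta<\frac12$ so small that
\begin{equation}\label{room}
(1-\zeta)(1-2\zeta)\frac{\beta'}{18}>\frac{1-(1-\zeta)^2(1-\alpha)}3.
\end{equation}
Take $\xi$ and $\xi_E$ from Lemma \ref{random}. On the disjoint union of the space of frames and the space of blocks loaded in degree $E$, consider the measure
$$\Xi=\frac{\beta'}{18}\,\xi+\frac{\gamma}{9E-6}\,\xi_E.$$
Its trace is $\beta\mu_2+\gamma\mu_1\le\mu$, of total mass $1-\alpha$.

Each triple has a compact neighborhood all of whose elements are absorbed by all frames from a compact set of $\xi$-measure $>1-\zeta$. Choose finitely many such neighborhoods $V_h$ covering $(\Rp2)^3$, and let $A_h$ be the corresponding compact sets of frames.

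By Section \ref{small} and inner regularity, there are disjoint non-empty small classes $K_1,\dots,K_b$ with the following properties:
\begin{itemize}
\item their union has measure $>1-\zeta$, for both $\xi$ and $\xi_E$;
\item all marked points of their elements lie in $\supp\mu$;
\item for each $h$, each class of frames lies in $A_h$ or is disjoint from it.
\end{itemize}

Fix one of the three seeds of Lemma \ref{seeds}, and an element $z_a\in K_a$ for each $a$. Consider the chains
\begin{equation}\label{shape}
\text{seed},\ J_1,\ z_1,\ast,z_1,\ J_2,\ z_2,\ast,z_2,\ \dots,\ J_b,\ z_b,\ast,z_b,
\end{equation}
where the $a$-th asterisk is an arbitrary finite sequence of elements of $K_a$, and $J_a$ are fixed links with marked points in $\Sigma$. For $J_a$ we take a rich line that is not parallel to its two neighbors and avoids their common point, their marked points and their other joints. Each frame is used as a plain block, except that a frame from $A_h$ may be loaded with a triple from $V_h$.

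These chains form a bounded family. They satisfy (\ref{decay}), because all but a bounded number of lines of the spine belong to blocks whose two neighbors lie in the same class. By Proposition \ref{regular}, they are $B$-regular. For the seed (im), we enlarge $B$ so that Theorem \ref{smoothing}(2) applies to the root. Let $\eta$ and $C$ be the constants of Theorem \ref{smoothing}. They do not depend on $d$.

\subsection{Proof of Theorem \ref{main}}
Split $\Rp2$ into finitely many Borel cells, say $M$, of diameter $<\eta$ and with $\mu$-null boundaries. For each cell $Q$,
$$n_Q:=|P_d\cap Q|=n\mu(Q)+o(n).$$
We shall construct a chain (\ref{shape}) and allot each of its marked points to a cell whose closure contains it, so that $Q$ receives exactly $n_Q$ points.

Subdivide each class $K_a$ into finitely many pieces, according to the cells that contain the marked points. For each piece $Z$ with $\Xi(Z)>0$, pick an element of $Z$ and put $\lfloor(1-\zeta)n\,\Xi(Z)\rfloor$ copies of it into the $a$-th asterisk. Allot their marked points to the cells containing them. Since the trace of $\Xi$ is at most $\mu$, a cell $Q$ receives at most $(1-\zeta)n\mu(Q)$ points.

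The fixed part of (\ref{shape}) has a bounded number of marked points. They lie in $\supp\mu$, so they can be allotted to cells of positive measure. Therefore, for large $d$, no cell receives more than $n_Q$ points.

Make up the deficit of each cell by arbitrary points of this cell. The number of these extra points is divisible by $3$, since both $n$ and the number of marked points of a chain are congruent to $-1$ modulo $3$. Group them into triples. The number of triples is at most
$$\frac{1-(1-\zeta)^2(1-\alpha)}3\,n+O(1).$$
On the other hand, for each $h$, the number of frames from $A_h$ in our chain is at least
$$(1-\zeta)(1-2\zeta)\frac{\beta'}{18}\,n-O(1).$$
By (\ref{room}), the second number is larger when $d$ is large. So we can treat the triples one by one, loading a triple from $V_h$ onto a frame from $A_h$ that is still plain. This gives the required chain. It has $n$ marked points, and hence degree $d$.

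There are $\prod_Qn_Q!\ge n!/M^n$ numberings of $P_d$ that respect the allotment, and Theorem \ref{smoothing} applies to each of them. By its item (1), we obtain at least $n!/(CM)^n$ distinct rational curves of degree $d$ through $P_d$. By \cite{DI}, this is at least $c^dN_d$ for some $c>0$.

For the seed (im), these curves are not real, by item (2). For the seeds $(+)$ and $(-)$, the chain is real, and all components except the root have an even number of solitary nodes. By item (3), the curves are then counted by $N^+$ and by $N^-$, respectively.
\qed

\subsection{Proof of Corollaries \ref{seventh} and \ref{volume}}
By Theorem \ref{main}, a limit distribution of maximal or sharp configurations has $\beta\le6\alpha\le6(1-\beta)$. Hence $1-\beta\ge\frac17$, and $\alpha=0$ implies $\beta=0$. This is Corollary \ref{seventh}.

Let $\mathcal K_m$ be the weak closure of the set of uniform measures on the configurations from $\bigcup_{d\ge m}X_d$. These compact sets decrease. By Theorem \ref{main}, their intersection contains no absolutely continuous measure, so the relative entropy $I$ with respect to $\vol$ is infinite on it. Since $I$ is lower semicontinuous, $\inf_{\mathcal K_m}I\to\infty$. Sanov's theorem \cite[Theorem 6.2.10]{DZ} gives
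$$\limsup_{d\to\infty}\frac{\log\vol(X_d)}{3d-1}\le-\inf_{\mathcal K_m}I\qquad\text{for every }m,$$
and Corollary \ref{volume} follows.
\qed

\section{Concluding remarks}\label{concluding}

\subsection{The role of cubics}
By Carnot's classical theorem, $\rho=1$ whenever the nine marked points are cut out on the triangle $L_1L_2L_3$ by a cubic. So the contraction (\ref{decay}), which keeps the errors from accumulating along the spine, is not available for a distribution carried by an irreducible cubic.

\subsection{What remains open}
The blocks use collinear points of $\supp\mu$, and a strictly convex arc has no collinear triples. Our argument therefore says nothing about configurations near such an arc, or about those that collapse to finitely many points, as in the tropical limit. By Theorem \ref{main}, if maximal or sharp configurations exist in infinitely many degrees, all their limit distributions satisfy $\beta\le6\alpha$. This stays true if each configuration is first moved by its own real projective transformation.

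\begin{thebibliography}{IKS2}

\bibitem[Br]{Br} E.~Brugall\'e, \emph{G\'eom\'etries \'enum\'eratives complexe, r\'eelle et tropicale}, arXiv:0808.0019.

\bibitem[BP]{BP} E.~Brugall\'e, N.~Puignau, \emph{Enumeration of real conics and maximal configurations}, J. Eur. Math. Soc. 15 (2013); arXiv:1102.1834.

\bibitem[DK]{DK} A.~Degtyarev, V.~Kharlamov, \emph{Topological properties of real algebraic varieties: du c\^ot\'e de chez Rokhlin}, Russian Math. Surveys 55 (2000).

\bibitem[DZ]{DZ} A.~Dembo, O.~Zeitouni, \emph{Large deviations techniques and applications}, 2nd ed., Springer, 1998.

\bibitem[DI]{DI} P.~Di Francesco, C.~Itzykson, \emph{Quantum intersection rings}, in: The moduli space of curves, Progr. Math. 129, Birkh\"auser, 1995.

\bibitem[Do]{Do} S.~Donaldson, \emph{The approximation of instantons}, Geom. Funct. Anal. 3 (1993).

\bibitem[Fu]{Fu} W.~Fulton, \emph{Introduction to intersection theory in algebraic geometry}, CBMS 54, Amer. Math. Soc., 1984.

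\bibitem[Go]{Go} A.~Gournay, \emph{A Runge approximation theorem for pseudo-holomorphic maps}, Geom. Funct. Anal. 22 (2012); arXiv:1006.2005.

\bibitem[IKS1]{IKS1} I.~Itenberg, V.~Kharlamov, E.~Shustin, \emph{Welschinger invariant and enumeration of real rational curves}, Int. Math. Res. Not. 2003; arXiv:math/0303378.

\bibitem[IKS2]{IKS2} I.~Itenberg, V.~Kharlamov, E.~Shustin, \emph{Logarithmic equivalence of Welschinger and Gromov--Witten invariants}, Russian Math. Surveys 59 (2004).

\bibitem[KMM]{KMM} J.~Koll\'ar, Y.~Miyaoka, S.~Mori, \emph{Rationally connected varieties}, J. Algebraic Geom. 1 (1992).

\bibitem[KM]{KM} M.~Kontsevich, Yu.~Manin, \emph{Gromov--Witten classes, quantum cohomology, and enumerative geometry}, Comm. Math. Phys. 164 (1994).

\bibitem[Ma]{Ma} P.~Mattila, \emph{Geometry of sets and measures in Euclidean spaces}, Cambridge Univ. Press, 1995.

\bibitem[RRS]{RRS} V.~R\"odl, A.~Ruci\'nski, E.~Szemer\'edi, \emph{A Dirac-type theorem for 3-uniform hypergraphs}, Combin. Probab. Comput. 15 (2006).

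\bibitem[So]{So} F.~Sottile, \emph{Enumerative real algebraic geometry}, arXiv:math/0107179.

\bibitem[We]{We} J.-Y.~Welschinger, \emph{Invariants of real symplectic 4-manifolds and lower bounds in real enumerative geometry}, Invent. Math. 162 (2005).

\bibitem[Wu]{Wu} P.~Wu, \emph{Approximation of sections over real curves}, arXiv:2611.41331.

\end{thebibliography}

\end{document}
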